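# Simulating Computable Transition Systems by Replay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baeten, Luttik and van Tilburg proved that reactive Turing machines (RTMs) simulate all boundedly branching computable transition systems modulo divergence-preserving branching bisimilarity. We give a simpler proof. Our simulator keeps a record of the choices made so far, instead of the current state. It consists of one conventional Turing machine, two additional states and two rule schemes. We also recover the simulation results for deterministic and for effective transition systems, and the existence of RTMs that are universal up to a given branching degree.

## 1 Introduction

A Turing machine [13] describes how a result is computed from an input. It does not describe a system that keeps interacting with its environment. Concurrency theory represents such a system as a transition system, and compares transition systems by equivalences that are sensitive to the moments at which choices are made.

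The reactive Turing machines of Baeten, Luttik and van Tilburg [2] connect the two theories by attaching an action to every step of a Turing machine. The main theorem of [2] says that they simulate every computable transition system of bounded branching degree, up to divergence-preserving branching bisimilarity. Later work on executability builds on this theorem (see, e.g., [8, 9]).

The proof in [2] maintains a code of the current state on the tape. For a branching degree bound $B$ it connects $B+3$ auxiliary Turing machines. One initialises the tape, one computes the outgoing transitions, one decodes their labels, and $B$ more install the chosen target as the new current state.

We observe that the current state need not be maintained, because the earlier choices determine it. Recording a choice takes one tape symbol, which the transition making the choice can write itself. Nothing then has to be installed afterwards. Nothing has to be initialised either, since the blank tape already records that no choice has been made. All that remains is to compute, from the record, what may happen next. This is a single recursive function on words.

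In Sect. 2 we recall the definitions and prove a criterion for bisimilarity. In Sect. 3 we construct the simulator and prove the theorem. The proof consists of Lemma 2.4 and Sect. 3.2, and the only result it takes from the literature is that Turing machines compute the recursive functions. Sect. 3.3 and Sect. 4 derive consequences, and Sect. 5 discusses related work.

## 2 Reactive Turing Machines

The definitions in this section are those of [2]. Fix a finite set $\mathcal A$ of actions, and let $\mathcal A_\tau=\mathcal A\cup\{\tau\}$, where $\tau\notin\mathcal A$ stands for an unobservable step.

A *transition system* has a set $S$ of states, a transition relation ${\to}\subseteq S\times\mathcal A_\tau\times S$, an initial state ${\uparrow}$, and a set of final states. We put
$$\mathit{out}(s)=\{(a,t)\mid s\xrightarrow{a}t\},$$
and let $\mathit{fin}(s)$ be $1$ if $s$ is final and $0$ otherwise.

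**Definition 2.1.** An *RTM* $\mathcal M$ has a finite set of states, among them an initial state and some final states, a finite data alphabet $\mathcal D$, and a set of *rules*
$$s\xrightarrow{a[d/e]M}t .$$
Here $s$ and $t$ are states, $a\in\mathcal A_\tau$, $M\in\{L,R\}$, and $d,e\in\mathcal D\cup\{\Box\}$, where $\Box$ is the blank.

A *configuration* consists of a state, a two-way infinite tape with finitely many non-blank cells, and a head on that tape. We underline the scanned symbol. If $x$ is a word, then $(s,x)$ denotes the configuration with the head on the first symbol of $x$. In particular, $(s,\varepsilon)$ has a blank tape.

**Definition 2.2.** The transition system $\mathcal T(\mathcal M)$ has the configurations of $\mathcal M$ as its states. A rule $s\xrightarrow{a[d/e]M}t$ gives every configuration in state $s$ scanning $d$ an $a$-transition, which writes $e$, moves the head one cell in direction $M$, and enters $t$. The initial configuration has the initial state and a blank tape. A configuration is final if its state is.

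**Behavioural equivalence.** We write $\to^*$ for zero or more $\tau$-transitions and $\to^+$ for one or more. By $u\xrightarrow{(a)}v$ we mean that $u\xrightarrow{a}v$, or that $a=\tau$ and $u=v$.

**Definition 2.3** ([4, 5]). Consider the following conditions on a relation $\mathcal R$ between the states of $T$ and those of $T'$, required whenever $u\mathrel{\mathcal R}v$.

1. If $u\xrightarrow{a}u'$, then $v\to^*v''\xrightarrow{(a)}v'$ for some $v'',v'$ with $u\mathrel{\mathcal R}v''$ and $u'\mathrel{\mathcal R}v'$.
2. If $u$ is final, then $v\to^*v'$ for some final $v'$ with $u\mathrel{\mathcal R}v'$.
3. If $u=u_0\xrightarrow{\tau}u_1\xrightarrow{\tau}\cdots$ is an infinite path with $u_j\mathrel{\mathcal R}v$ for all $j$, then $v\to^+v'$ for some $v'$ with $u_j\mathrel{\mathcal R}v'$ for some $j$.

The systems are *branching bisimilar*, written $T\mathrel{\underline{\leftrightarrow}_b}T'$, if some $\mathcal R$ relates their initial states and both $\mathcal R$ and its converse satisfy 1 and 2. If both also satisfy 3, the systems are *divergence-preserving branching bisimilar*, written $T\mathrel{\underline{\leftrightarrow}_b^\Delta}T'$.

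A *deterministic internal computation* is a finite path of $\tau$-transitions, each of which is the only transition of its source. The following lemma says that a state may be replaced by such a computation.

**Lemma 2.4.** Let $T$ and $T'$ be transition systems and let $X$ be a set. For every $x\in X$, let $s_x$ be a state of $T$, let $\pi_x$ be a deterministic internal computation in $T'$ from $c_x$ to $d_x$, and let $N_x\subseteq\mathcal A_\tau\times X$. Suppose that:

- (a) $\mathit{out}(s_x)=\{(a,s_y)\mid(a,y)\in N_x\}$ and $\mathit{out}(d_x)=\{(a,c_y)\mid(a,y)\in N_x\}$, for all $x$;
- (b) $d_x$ is final iff $s_x$ is, and no earlier state on $\pi_x$ is final, for all $x$;
- (c) $s_x$ and $c_x$ are the initial states, for some $x$.

Then $T\mathrel{\underline{\leftrightarrow}_b^\Delta}T'$.

*Proof.* For every $x$, relate $s_x$ to all states on $\pi_x$. By (c), the initial states are related. Let $c$ lie on $\pi_x$, so that $c\to^*d_x$. We check the three conditions from $s_x$ to $c$.

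1. A transition of $s_x$ has the form $s_x\xrightarrow{a}s_y$ with $(a,y)\in N_x$. It is matched by $c\to^*d_x\xrightarrow{a}c_y$.
2. If $s_x$ is final, then so is $d_x$.
3. The first step $s_x\xrightarrow{\tau}s_y$ of an infinite $\tau$-path is matched as in 1. This gives $c\to^+c_y$, and $s_y$ is related to $c_y$.

Next we check them from $c$ to $s_x$.

1. If $c$ comes before $d_x$, its only transition is a $\tau$-step along $\pi_x$, which $s_x$ matches by not moving. A transition $d_x\xrightarrow{a}c_y$ with $(a,y)\in N_x$ is matched by $s_x\xrightarrow{a}s_y$.
2. If $c$ is final, then $c=d_x$, so $s_x$ is final.
3. An infinite $\tau$-path from $c$ must follow $\pi_x$ to its end and then take a step $d_x\xrightarrow{\tau}c_y$ with $(\tau,y)\in N_x$. So $s_x\xrightarrow{\tau}s_y$, and $s_y$ is related to the state $c_y$ on that path. ∎

## 3 Expressiveness of RTMs

### 3.1 Computable Transition Systems

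We assume that states are coded as natural numbers.

**Definition 3.1.** A transition system is *computable* if there is an algorithm that, given a state $s$, returns $\mathit{fin}(s)$ and the finite set $\mathit{out}(s)$. Its branching degree is *bounded by $B$* if $|\mathit{out}(s)|\le B$ for all $s$. It is *boundedly branching* if such a $B$ exists.

We need the classical theorem that recursive functions are Turing computable [6, Chap. XIII]. We state it with the usual input-output convention [7, Chap. 9].

**Fact 3.2.** Let $\Sigma$ be a finite alphabet with $\Box\notin\Sigma$, and let $g:\Sigma^*\to\Sigma^*$ be recursive. There is a deterministic Turing machine, with an initial state $q$ and a state $h$ that has no rules, which runs from $(q,x)$ to $(h,g(x))$ for every $x\in\Sigma^*$.

We regard this machine as an RTM by labelling its rules with $\tau$. Its runs are then deterministic internal computations.

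### 3.2 Simulation by Replay

Let $T$ be a computable transition system with branching degree bounded by $B\ge1$. We list every set $\mathit{out}(s)$ in increasing order of codes, as $(a_1,t_1),\dots,(a_k,t_k)$. The *menu* of $s$ is the sequence $\mathit{menu}(s)=\langle a_1\cdots a_k\rangle$. Since $k\le B$, only finitely many menus occur in $T$. We treat each as a single symbol, and let $\Sigma$ consist of these symbols together with $\#,0,1,\dots,B$.

**Tape.** We define the *histories* $x\in\Sigma^*$, and the state $s_x$ to which each leads, by induction:

- $\varepsilon$ is a history, and $s_\varepsilon={\uparrow}$;
- if $x$ is a history and $\mathit{out}(s_x)$ is listed as $(a_1,t_1),\dots,(a_k,t_k)$, then for $1\le i\le k$ the word $\#\,i\,x$ is a history, and $s_{\#ix}=t_i$.

**Auxiliary Turing machine.** For a history $x$, let
$$g(x)=\mathit{fin}(s_x)\;\mathit{menu}(s_x)\;x .$$
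So $g$ puts two symbols in front of $x$. On all other words let $g$ be the identity.

The function $g$ is recursive. To compute it, start in ${\uparrow}$ and replay the choices in $x$ from right to left, calling $\mathit{out}$ once for each. This either finds $s_x$ or reveals that $x$ is not a history. Let $\mathcal G$, with states $q$ and $h$, be the machine that Fact 3.2 provides for $g$.

**Simulator.** The RTM $\mathsf{Sim}$ is $\mathcal G$ with two new states $p_0$ and $p_1$ and the rules
$$h\xrightarrow{\ \tau[f/\#]R\ }p_f\,,\qquad\qquad p_f\xrightarrow{\ a_i[m/i]L\ }q\,,$$
for all $f\in\{0,1\}$, all menus $m=\langle a_1\cdots a_k\rangle$ and all $1\le i\le k$. Its initial state is $q$, and its only final state is $p_1$.

**Theorem 3.3** (Baeten, Luttik and van Tilburg). For every boundedly branching computable transition system $T$ there is an RTM $\mathsf{Sim}$ with $T\mathrel{\underline{\leftrightarrow}_b^\Delta}\mathcal T(\mathsf{Sim})$.

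*Proof.* Let $x$ be a history, let $f=\mathit{fin}(s_x)$, and let $m=\mathit{menu}(s_x)=\langle a_1\cdots a_k\rangle$. Running $\mathcal G$ and then the first new rule gives a path $\pi_x$:
$$c_x:=(q,x)\ \to^*\ (h,\ \underline f\,m\,x)\ \xrightarrow{\tau}\ (p_f,\ \#\,\underline m\,x)=:d_x .$$
This is a deterministic internal computation, because $\mathcal G$ is deterministic, only the states $h,p_0,p_1$ received new rules, and $h$ has just one rule for the symbol $f$. The transitions of $d_x$ are exactly
$$d_x\xrightarrow{a_i}(q,\ \underline\#\,i\,x)=c_{\#ix}\qquad(1\le i\le k),$$
and those of $s_x$ are exactly $s_x\xrightarrow{a_i}s_{\#ix}$ for $1\le i\le k$.

We apply Lemma 2.4, with $X$ the set of histories and $N_x=\{(a_i,\#ix)\mid1\le i\le k\}$. We have just verified (a). Condition (b) holds because $p_1$ is the only final state, and it occurs on $\pi_x$ only at $d_x$ and only if $f=1$. Condition (c) holds for $x=\varepsilon$. ∎

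### 3.3 Consequences

The two corollaries in this section are also due to [2]. A transition system is *deterministic* if the transitions of each state have distinct labels, and a $\tau$-transition is always the only transition of its source. An RTM is *deterministic* if the same holds for its rules, for each state and scanned symbol.

**Corollary 3.4.** Every deterministic computable transition system is divergence-preserving branching bisimilar to $\mathcal T(\mathcal M)$ for some deterministic RTM $\mathcal M$.

*Proof.* The branching degree is at most $|\mathcal A_\tau|$. No menu repeats a label, and $\tau$ can only occur in $\langle\tau\rangle$. So $\mathsf{Sim}$ is deterministic. ∎

A transition system is *effective* if its transitions and its final states are recursively enumerable. The reduction in the next proof is that of Phillips [11], which goes back to [1].

**Corollary 3.5.** For every effective transition system $T$ there is an RTM $\mathcal M$ with $T\mathrel{\underline{\leftrightarrow}_b}\mathcal T(\mathcal M)$.

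*Proof.* Take a recursive sequence $e_0,e_1,\dots$ whose entries are transitions of $T$, final states of $T$, or dummies, and in which every transition and every final state occurs infinitely often. Define $T'$ with states $(s,n)$ and initial state $({\uparrow},0)$. It has the transitions $(s,n)\xrightarrow{\tau}(s,n+1)$, and also $(s,n)\xrightarrow{a}(t,0)$ if $e_n$ is the transition $s\xrightarrow{a}t$. The state $(s,n)$ is final if $e_n$ is the final state $s$. Then $T'$ is computable, with branching degree bounded by $2$.

Relate $s$ to every $(s,n)$. The state $(s,n)$ matches a transition or the finality of $s$ by first counting up to a suitable entry. Conversely, $s$ matches a counting step by not moving, and matches any other transition, or finality, directly. So $T\mathrel{\underline{\leftrightarrow}_b}T'$.

Now apply Theorem 3.3 to $T'$ and use that branching bisimilarity is transitive [3]. (Finality is covered by reading it as a transition with a fresh label into a fresh state.) ∎

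**Remark 3.6.** As in [2], we chose the data alphabet to suit $T$. In fact $\mathcal D=\{1\}$ suffices. Code the tape symbols of $\mathsf{Sim}$ as blocks of equal length over $\{\Box,1\}$, with $\Box$ coded by blanks. Carry out each step in three phases:

1. Deterministic $\tau$-steps read the current block into the finite control, reaching a state $(s,d)$.
2. For every rule of $\mathsf{Sim}$ for $s$ and $d$, one step with the label of that rule stores the rule in the finite control.
3. Deterministic $\tau$-steps rewrite the block and move to the neighbouring block, as the stored rule prescribes.

Declare only the states $(p_1,d)$ final. The proof of Theorem 3.3 then applies again, with $d_x$ the configuration in which $m$ has just been read in state $p_f$, and $c_{\#ix}$ its successor under the $i$th rule.

## 4 Universality

The simulator of [2] is deliberately built around an interpreter, so that it can later be turned into a universal machine. We show that our simulator gives the same result, when it is applied to a suitable transition system.

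Assume that $\mathcal A$ contains the actions $u!1$, $u!\#$, $u?1$ and $u?\#$, which send and receive along a reserved channel $u$. The states of the *parallel composition* $[T_1\parallel T_2]_u$ are pairs, and a pair is initial or final if both components are. A component may perform on its own any transition that does not use $u$. Transitions labelled $u!d$ and $u?d$ occur only together, one in each component, as a single $\tau$-transition.

Let $\mathcal M_0,\mathcal M_1,\dots$ effectively enumerate the RTMs that do not use $u$. Let $\overline{\mathcal M_n}$ be the RTM that performs $u!1$ exactly $n$ times, then performs $u!\#$, and stops in its only final state.

**Theorem 4.1** ([2]). For every $B$ there is an RTM $\mathcal U$ such that
$$\mathcal T(\mathcal M_n)\mathrel{\underline{\leftrightarrow}_b^\Delta}[\mathcal T(\overline{\mathcal M_n})\parallel\mathcal T(\mathcal U)]_u$$
whenever the branching degree of $\mathcal T(\mathcal M_n)$ is bounded by $B$.

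*Proof.* Let $T$ have the non-final states $n\in\mathbb N$, of which $0$ is initial, and the states $(n,\gamma)$ with $\gamma$ a configuration of $\mathcal M_n$. The state $(n,\gamma)$ is final iff $\gamma$ is. The transitions are:

- $n\xrightarrow{u?1}n+1$;
- $n\xrightarrow{u?\#}(n,\gamma)$, for the initial configuration $\gamma$ of $\mathcal M_n$;
- $(n,\gamma)\xrightarrow{a}(n,\gamma')$, if $\gamma\xrightarrow{a}\gamma'$ and $|\mathit{out}(\gamma)|\le B$.

This system is computable and boundedly branching. Let $\mathcal U$ be its simulator.

Fix $n$ as in the statement. Let $z$ be the history of the path labelled $(u?1)^n\,u?\#$, and let $X$ be the set of histories with suffix $z$. For $x\in X$, write $s_x=(n,\gamma_x)$.

The sender cannot move on its own. Whenever $\mathcal U$ offers $u?1$ and $u?\#$, the sender enables exactly one of them. Hence the composition starts with a deterministic internal computation to $(e,c_z)$, where $e$ is the final configuration of the sender. No earlier state of this computation is final. From then on $u$ is not used, so $(e,c)$ has the transitions and the finality of $c$.

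Lemma 2.4 therefore applies to the states $\gamma_x$, the sets $N_x$, and the computations from $(e,c_x)$ to $(e,d_x)$, for $x\in X$, once we prefix the computation for $z$ with the initial computation just found. The prefix does not affect (a), because $z$ occurs in no $N_x$ with $x\in X$. ∎

## 5 Concluding Remarks

We have obtained the simulation theorem by feeding the output of one conventional Turing machine back into its input. The branching degree bound is used only to make the alphabet $\Sigma$ finite. The price of the simplification is efficiency: the tape grows with every simulated transition, and the whole history is replayed each time. The theorem makes no claim about time or space.

**Earlier simulators.** The closest work is the original proof in [2, Sect. 3.2]. From it we take the notion of menu, the use of deterministic internal computations, and the insight that all options of a state must be offered in a single configuration. The two constructions compare as follows.

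| | Proof in [2] | This proof |
|---|---|---|
| Auxiliary Turing machines | $B+3$ | $1$ |
| Tape between rounds | two program indices and a state code | the history |
| Initialisation | a separate fragment | none |
| Menus | decoded into one control state each | read as one tape symbol |
| After a choice | one of $B$ machines extracts the target | the next round begins |
| Families of intermediate states in the bisimulation | $4$ | $1$ |

Luttik and Yang [8] give a very short simulator for machines with an infinite data alphabet, in which one cell holds an entire state. It has a rule for every transition of the simulated system, so it does not yield a finite machine, and they quote the finite case from [2].

**Histories.** Passing from states to histories is the familiar unfolding of a process into a tree [10]. Naming a node by a sequence of choice numbers and replaying it from the root is also how the textbook deterministic simulation of a nondeterministic Turing machine works [12, Sect. 3.2]. Neither idea is ours. Our contribution is the observation that, with this representation, a single RTM transition both makes a choice and completes the update of the simulated state.
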